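# Optimal bounds on finite-time Lyapunov exponents from instantaneous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-time Lyapunov exponent (FTLE) is a standard measure of stretching in unsteady flows, but computing it requires particle trajectories. Nolan, Serra and Ross [*Nonlinear Dyn.* 100, 2020] approximated it from instantaneous Eulerian data, through second order in the integration time $T$. Their expansion is asymptotic, assumes a simple strain-rate eigenvalue, and carries no error bound. Here we show that, for analytic flows and for periodic Euler flows, the right Cauchy-Green tensor has positive real part in a region of complex time, typically a strip of explicit half-width $\pi/(2\kappa)$. It follows that the first $k$ Rivlin-Ericksen tensors give upper and lower bounds on the FTLE for every $T$, in any dimension and for any eigenvalue multiplicity. The bounds are nested, converge to the FTLE, and cannot be narrowed from these data. Their midpoint has error at most $|T|^{-1}\operatorname{artanh}\big(\tanh^{k+1}(\kappa|T|/2)\big)$, which is the exact minimax error. We also define higher-order instantaneous Lyapunov exponent structures, prove that they converge to regular FTLE ridges at finite $T$, and apply the results to three analytical flows.

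## 1 Introduction

The finite-time Lyapunov exponent (FTLE) and its ridges are widely used to locate the structures that organize transport in unsteady flows [1, 2]. They are Lagrangian quantities, so they call for a velocity field on the whole time interval of interest and for the integration of many trajectories. It is therefore natural to ask how much of the FTLE field is already fixed by the velocity and its derivatives at the initial time.

Serra and Haller [3] showed that the rate-of-strain tensor governs short-term transport, and built objective Eulerian coherent structures from it. Nolan, Serra and Ross [4] identified its extreme eigenvalues as the limit of the FTLE, the instantaneous Lyapunov exponent (iLE). They derived two correction terms in the integration time $T$, indicated how to obtain more, and proposed ridges of the iLE (iLES) as the limits of FTLE ridges. The iLE has since been related to Koopman eigenfunctions [5]. Bounds on the FTLE by strain-rate eigenvalues are also available [6], but they use the strain rate along the entire trajectory.

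To our knowledge, the expansion of [4] remains the most accurate description of the FTLE by instantaneous data. It gives no guarantee at any fixed $T$, and more terms do not remove this difficulty. For the nonlinear saddle studied in [4], the full Taylor series converges to the wrong value on one range of $T$ and diverges on another. For the double-gyre, the second-order coefficient is not an integrable function of position. Both facts are shown in section 6.

This study replaces the expansion by two-sided bounds which hold for all $T$. The starting point is that the right Cauchy-Green tensor keeps a positive real part when time is moved off the real axis. The width of the region where this holds does not shrink as the fluid deforms. Given that width, we determine exactly which FTLE values are compatible with the first $k$ Rivlin-Ericksen tensors, and we find the smallest error that any method using these data can guarantee. Furthermore, we define a hierarchy of structures which begins with the iLES and converges to the FTLE ridges.

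Several of the tools are classical. Mapping a time strip onto a disc to obtain a globally convergent series is due to Poincaré [7]. Our angle estimate follows Moan and Niesen [8], and the estimate for Euler flows is taken from Zheligovsky and Frisch [9]. The recursion in section 4 is Schur's algorithm [10] in matrix form [11], and its contraction estimate is of the type introduced by Birkhoff [12]. Positivity in a complex domain has been used in a similar way to bound effective properties of composites [13, 14], to continue Green's functions [15], and to bound quantum Lyapunov exponents [16]. The contribution here is the positivity of the Cauchy-Green tensor and the resulting sharp theory for the FTLE.

The paper proceeds as follows. Section 2 fixes notation. Section 3 treats the Cauchy-Green tensor in complex time. Section 4 gives the bounds and their optimality, and section 5 treats ridges. Section 6 contains examples and section 7 concludes. Proofs are collected in the appendices.

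## 2 Setup and Notation

We study the system
$$
\dot x=v(x,t),\qquad x(t_0)=x_0,\qquad x\in U\subset\mathbb R^n .
$$
Unless stated otherwise, $v$ is smooth and trajectories exist for all time. Let $\varphi_T$ be the flow map from $t_0$ to $t_0+T$, and let $F(T)=\nabla\varphi_T(x_0)$. The right Cauchy-Green tensor and the FTLE are
$$
C(T)=F(T)^\top F(T),\qquad \sigma(T)=\frac{1}{2|T|}\log\lambda_{\max}\big(C(T)\big).
$$
The rate-of-strain tensor $S=\tfrac12(\nabla v+\nabla v^\top)$ has smallest and largest eigenvalues $s_-$ and $s_+$. The iLE is $s=s_+$ for $T>0$ and $s=-s_-$ for $T<0$.

The Rivlin-Ericksen tensors [17] are the derivatives $A_j=C^{(j)}(0)$. With $D/Dt$ the material derivative, they satisfy
$$
A_1=2S,\qquad A_{j+1}=\frac{DA_j}{Dt}+A_j\nabla v+\nabla v^\top A_j . \tag{1}
$$
Thus $A_1,\dots,A_k$ are determined by the fields $\partial_t^jv(\cdot,t_0)$, $0\le j<k$, near $x_0$. For a steady flow one snapshot determines all of them. In the notation of [4], $A_2=2B$ and $A_3=3Q$. The main result of [4] is that, when the eigenvalues of $S$ are distinct,
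$$
\sigma(T)=\pm\big(s_\pm+a_\pm T+b_\pm T^2\big)+\mathcal O(T^3),\qquad \operatorname{sign}T=\pm1, \tag{2}
$$
with $a_\pm$ and $b_\pm$ expressed through $S$, $B$ and $Q$.

For Hermitian matrices, $X\le Y$ means that $Y-X$ is positive semidefinite, and $X>0$ means that $X$ is positive definite. We write $\operatorname{Re}X=\tfrac12(X+X^*)$, and $\|\cdot\|$ is the operator norm.

## 3 Expansion of the right Cauchy-Green tensor for arbitrary integration time

A smooth flow can be altered away from $t_0$ without changing any $A_j$. Any statement at finite $T$ therefore needs some prior information about the flow. We encode this information in a single rate.

**Definition 1.** A rate $\kappa>0$ is *admissible* at $x_0$ if $C(T)$ extends holomorphically to the strip $|\operatorname{Im}z|<\pi/(2\kappa)$, and $\operatorname{Re}C(z)>0$ there. The infimum of the admissible rates is denoted $\kappa_*$.

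Every $\kappa>\kappa_*$ is admissible. A change of observer conjugates $C$ by a constant rotation, so $\kappa_*$ is objective. Only an upper bound on $\kappa_*$ is ever needed, and the following result supplies one from bounds on the velocity field.

**Proposition 1.**

*(a) Suppose that, for every real $t$, the field $v$ extends holomorphically to the polydisc $\{(y,t'):|y_i-x_i(t)|<\delta,\ |t'-t|<\tau\}$, and satisfies $|v_i|\le V$ and $\|\nabla v\|\le L$ there. Then*
$$
\kappa_*\le\max\Big\{2L,\ \frac{\pi V}{2\delta},\ \frac{\pi}{2\tau}\Big\}. \tag{3}
$$

*(b) Suppose that $v$ is a $2\pi$-periodic solution of the three-dimensional incompressible Euler equations, not necessarily smooth, whose vorticity has Fourier coefficients with $\sum_p|\hat\omega_p(t)|\le\Omega$ for all $t$. Then $\kappa_*\le5.1\,\Omega$ at every point.*

The proof is in Appendix A. The constant in $2L$ is sharp, since $v=L(x_1,-x_2)$ has $C=\operatorname{diag}(e^{2Lz},e^{-2Lz})$ and $\kappa_*=2L$. In case (b) the velocity need not be analytic, and the recursion of [9] gives all the $A_j$ from one snapshot. Flows known only on a finite time window are treated at the end of section 4.

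For admissible $\kappa$, the variable
$$
w=\tanh(\kappa T/2)
$$
maps the strip onto the unit disc. Hence, for every real $T$,
$$
C(T)=\Phi_0(w)=I+\sum_{j\ge1}K_jw^j. \tag{4}
$$
The $K_j$ are real symmetric matrices, found by substituting $T=(2/\kappa)\operatorname{artanh}w$ in the Taylor series of $C$. So $K_j$ depends only on $\kappa$ and $A_1,\dots,A_j$. The first three are
$$
K_1=\frac{4S}{\kappa},\qquad K_2=\frac{4B}{\kappa^2},\qquad K_3=\frac{4S}{3\kappa}+\frac{4Q}{\kappa^3}.
$$
Carathéodory's coefficient inequality, applied to $u^\top\Phi_0u$ for real unit vectors $u$, gives $\|K_j\|\le2$. Truncating (4) after $k$ terms therefore leaves an error of at most $2|w|^{k+1}/(1-|w|)$.

## 4 Optimal bounds on the FTLE field

Positivity gives more than a convergent series. Starting from $\Phi_0$, define for $j=1,2,\dots$
$$
\begin{aligned}
f_j(w)&=\frac1w(\Phi_{j-1}-I)(\Phi_{j-1}+I)^{-1}, & \Gamma_j&=f_j(0),\\
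R_j&=\big[(I+\Gamma_j)(I-\Gamma_j)^{-1}\big]^{1/2}, & \Phi_j(w)&=R_j^{-1}(I+f_j)(I-f_j)^{-1}R_j^{-1}.
\end{aligned}\tag{5}
$$
Each step uses up one Taylor coefficient. The matrices $R_1,\dots,R_k$ are thus obtained from $\kappa$ and $A_1,\dots,A_k$ by finitely many matrix operations. For example,
$$
\Gamma_1=\frac{2S}{\kappa},\qquad \Gamma_2=2(\kappa^2I-4S^2)^{-1/2}(B-2S^2)(\kappa^2I-4S^2)^{-1/2}.
$$
The recursion is undone by the maps
$$
M_w(X)=\big[(1+w)X+(1-w)I\big]\big[(1-w)X+(1+w)I\big]^{-1},\qquad N_j(X)=M_w(R_jXR_j).
$$
Set $\mathcal N_k=N_1\circ\cdots\circ N_k$. We will see that one of the two matrices
$$
\mathcal N_k(e^{\kappa T}I),\qquad \mathcal N_k(e^{-\kappa T}I)
$$
lies below the other. Call the smaller one $C_k^-$ and the larger one $C_k^+$, and put
$$
\sigma_k^\pm=\frac{1}{2|T|}\log\lambda_{\max}(C_k^\pm),\qquad \sigma_k=\tfrac12(\sigma_k^-+\sigma_k^+).
$$
The main result can now be stated.

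**Theorem 1.** *Let $\kappa>\kappa_*$. Then $\|\Gamma_j\|<1$ for all $j$, so that (5) is well defined. For every $k\ge1$ and every real $T\ne0$,*
$$
C_k^-\le C_{k+1}^-\le C(T)\le C_{k+1}^+\le C_k^+ . \tag{6}
$$
*In particular $\sigma_k^-\le\sigma\le\sigma_k^+$, and*
$$
|\sigma-\sigma_k|\le\frac{\sigma_k^+-\sigma_k^-}{2}\le\Delta_k(T):=\frac{\operatorname{artanh}\big(|w|^{k+1}\big)}{|T|}\le\Big(\frac\kappa2\Big)^{k+1}|T|^k. \tag{7}
$$
*The same bounds hold for the exponent associated with each of the other eigenvalues of $C(T)$.*

The proof is in Appendix B. For $k=1$ one finds $C_1^\pm=(I\cosh\kappa T\pm\Gamma_1\sinh\kappa T)^{\pm1}$. So the iLE alone bounds the FTLE at all times:
$$
-\frac{1}{2|T|}\log\Big(\cosh\kappa T-\frac{2s}{\kappa}\sinh\kappa|T|\Big)\le\sigma(T)\le\frac{1}{2|T|}\log\Big(\cosh\kappa T+\frac{2s}{\kappa}\sinh\kappa|T|\Big).
$$
For $k=3$, the estimate $\sigma_3$ uses the same tensors $S,B,Q$ as (2). Its error is at most $\kappa^4|T|^3/16$ for all $T$, whether or not $S$ has repeated eigenvalues. For fixed $T$, the bounds converge geometrically in $k$. The convergence is uniform on any set of initial points where $\kappa_*<\kappa$.

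The next result shows that no other method can guarantee more.

**Theorem 2.** *Fix $\kappa>0$, $k\ge1$ and $T\neq0$.*

*(i) Let $v$ be smooth, with $\kappa_*<\kappa$. Every number in $[\sigma_k^-,\sigma_k^+]$ is the FTLE at $x_0$ of a flow for which $\kappa$ is admissible, and which has the same fields $\partial_t^jv(\cdot,t_0)$, $0\le j<k$.*

*(ii) Consider any rule that estimates $\sigma(T)$ from $\kappa$ and these fields. Its worst-case error over flows with $\kappa_*<\kappa$ is at least $\Delta_k(T)$. Hence $\Delta_k(T)$ is the minimax error, and $\sigma_k$ attains it.*

*(iii) Let $n\ge2$. Over incompressible flows with $\kappa_*<\kappa$, the worst-case error of any such rule is at least $\Delta_k/2$. Over incompressible flows which satisfy Proposition 1(a) with the right side of (3) at most $\kappa$, it is at least $\Delta_k/(2k+2)$.*

The proof is in Appendix C. Since $1-|w|\sim2e^{-\kappa|T|}$, the order needed to guarantee a fixed small error grows exponentially with $|T|$. By Theorem 2 this cost is unavoidable in the worst case. Further knowledge of a particular flow may, of course, allow faster convergence.

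**Finite time windows.** Suppose that the hypotheses of Proposition 1 hold only for $-a<t-t_0<b$, where $a,b>0$. Let $\rho$ be the radius given in Appendix A, and choose $0<\beta\le\pi/2$ with $\tfrac12(a+b)\tan(\beta/2)<\rho$. The function
$$
\theta(z)=\frac{\pi}{2\beta}\log\frac{1+z/a}{1-z/b}
$$
maps a lens with vertices $-a$ and $b$ onto the strip $|\operatorname{Im}\theta|<\pi/2$. Apart from its vertices, the closed lens lies within $|\operatorname{Im}z|<\rho$, $-a<\operatorname{Re}z<b$, where $\operatorname{Re}C>0$. Appendix B uses only the variable $w$. So Theorem 1, without the last inequality of (7), holds for $-a<T<b$ when $\kappa T$ is replaced by $\theta(T)$. In particular, one snapshot of a periodic Euler flow yields convergent FTLE bounds throughout any window on which $\sum_p|\hat\omega_p|$ is bounded.

## 5 Definition of higher-order instantaneous Lyapunov exponent structures and their convergence to FTLE ridges

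Let $E(x)$ be a smooth field of symmetric tensors. Where its largest eigenvalue $\mu$ is simple, let $\xi$ be the unit eigenvector and $H_\mu$ the Hessian of $\mu$. The *ridge* of $E$ is the set on which
$$
\mu>0,\qquad \nabla\mu\cdot\xi=0,\qquad \xi^\top H_\mu\,\xi<0. \tag{8}
$$
A ridge point is *regular* if $\nabla(\nabla\mu\cdot\xi)\ne0$ there.

Conditions (8) are unchanged if $\mu$ is replaced by a function of $\mu$ that has positive derivative and vanishes at zero. The ridge of
$$
E=\frac{C(T)-I}{|w|}=\operatorname{sign}(T)\sum_{j\ge1}K_jw^{j-1}
$$
is therefore the C-ridge of the FTLE field [18], the notion of FTLE ridge used in [4].

**Definition 2.** The *iLES of order $k$* for integration time $T$ is the ridge of $E_k=\operatorname{sign}(T)\sum_{j=1}^kK_jw^{j-1}$.

Since $E_1=\pm4S/\kappa$, order one gives exactly the repelling ($T>0$) and attracting ($T<0$) iLES of [4].

**Theorem 3.** *Suppose that Proposition 1(a) applies, with common constants, to all $x_0$ in an open set. Let $\kappa$ exceed the right side of (3).*

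*(i) Fix $T\neq0$ and $|w|<r<1$. Near a regular point of the FTLE ridge, and for all large $k$, that ridge and the iLES of order $k$ are graphs of smooth functions over a common $(n-1)$-dimensional ball. These functions differ by at most $c\,(|w|/r)^k$.*

*(ii) Fix $k$. Near a regular point of a repelling (attracting) iLES, and for all small $T>0$ ($T<0$), the FTLE ridge and the iLES of order $k$ are again such graphs. They differ by at most $c\,|T|^k$.*

*The neighborhood and the constant $c$ are independent of $k$ in (i) and of $T$ in (ii).*

The proof is in Appendix D. The case $k=1$ of (ii) proves, at regular points and with a rate, the convergence of FTLE ridges to iLES proposed in [4].

## 6 Examples

We revisit the three analytical flows of [4]. All calculations in this section are exact or are explicit estimates.

### 6.1 Two-Dimensional Nonlinear Saddle Flow

For $\dot x=x$, $\dot y=-y+y^3$, with $|y_0|<1$,
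$$
C(z)=\operatorname{diag}\Big(e^{2z},\ \frac{e^{4z}}{\big((1-y_0^2)e^{2z}+y_0^2\big)^3}\Big).
$$
If $\eta=\operatorname{Im}z\in[0,\pi/8)$, the argument of $(1-y_0^2)e^{2z}+y_0^2$ lies in $[0,2\eta]$. Both entries of $C$ then have argument in $[-2\eta,4\eta]$, and so have positive real part. The case $\eta<0$ follows by conjugation. Hence $\kappa_*\le4$ on the whole domain.

At $y_0^2=\tfrac12$, the backward-time FTLE is
$$
\sigma(T)=\max\Big\{-1,\ -\frac12-\frac{3\log\cosh T}{2|T|}\Big\},\qquad T<0.
$$
Its Taylor series represents the second entry and has radius of convergence $\pi/2$. Since $3\log\cosh T>|T|$ for $|T|\ge1$, the series converges to the wrong value for $1\le|T|<\pi/2$. It diverges for $|T|>\pi/2$. For any $\kappa>4$, the bounds of Theorem 1 converge to the correct value for all $T$.

### 6.2 Two-Dimensional Time-Varying Double-Gyre Flow

The double-gyre [1] has velocity $(-\psi_y,\psi_x)$ on $[0,2]\times[0,1]$, where
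$$
\psi=\alpha\sin(\pi h)\sin(\pi y),\qquad h=x+\epsilon\sin(\omega t)(x^2-2x),\qquad \alpha,\epsilon,\omega>0.
$$
The field is entire and time-periodic, and the domain is compact and invariant. So Proposition 1(a) gives one $\kappa$ for the whole domain, and the error of $\sigma_3$ is at most $\kappa^4|T|^3/16$ everywhere.

The expansion (2) behaves differently. At $t_0=0$, its second-order coefficient is not integrable near the line $x=\tfrac12$. Its root mean-squared error over the domain is therefore infinite for every $T\ne0$, although any grid that avoids the zeros of $S$ returns a finite number. Moreover, no polynomial in $T$ of fixed degree, whatever its coefficient fields, approximates this FTLE field with uniform error $o(|T|)$. Details are given in Appendix E.

### 6.3 Three-Dimensional ABC Flow

Take
$$
v=\big(\sqrt3\sin x_3+\cos x_2,\ \ \sqrt2\sin x_1+\sqrt3\cos x_3,\ \ \sin x_2+\sqrt2\cos x_1\big).
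$$
On $|\operatorname{Im}x_i|<\delta$ we have $|v_i|\le(\sqrt3+\sqrt2)\cosh\delta$. The identity $|\sin\zeta|^2+|\cos\zeta|^2=\cosh(2\operatorname{Im}\zeta)$ bounds the Frobenius norm of $\nabla v$ by $(6\cosh2\delta)^{1/2}$.

With $\delta=0.8$ and $\tau=\infty$, (3) gives $\kappa_*<8.3$. The flow is steady, so spatial derivatives of $v$ at the single point $x_0$ determine $\sigma(T)$ for all $T$ through Theorem 1. For instance, $\kappa=8.3$ and $|T|=0.1$ give $|w|<0.393$. Nine Rivlin-Ericksen tensors then fix the FTLE to within $10^{-3}$ at every point.

## 7 Conclusions and Future Directions

This paper has determined what instantaneous data imply about the FTLE at a finite integration time, for flows with a known admissible rate $\kappa$. The first $k$ Rivlin-Ericksen tensors confine the FTLE to an explicit interval, every point of which can occur. The intervals shrink geometrically to the true value, and the largest possible half-width is the minimax error (7). The associated higher-order iLES converge to regular FTLE ridges.

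Several questions remain. The results assume exact derivatives, and the effect of measurement noise on the recursion (5) has not been analyzed. For incompressible flows the minimax error is known only within a factor of two. The estimates of $\kappa_*$ in Proposition 1 can be conservative, and sharper estimates for specific geophysical flows would directly tighten the bounds.

## Appendices

### A Proof of Proposition 1

Let $\angle(a,b)=\arccos\big(\operatorname{Re}(a^*b)/(|a||b|)\big)$ be the Euclidean angle in $\mathbb C^n=\mathbb R^{2n}$. Let $G_t(z)$ be the deformation gradient from time $t$ to time $t+z$ along the trajectory. Suppose that, for every real $t$, $G_t$ extends holomorphically to $|z|<\rho$, and that
$$
G_t(z)u\neq0,\qquad \angle\big(G_t(z)u,u\big)<\pi/4\qquad\text{for all }u\in\mathbb C^n\setminus\{0\}. \tag{9}
$$
We first show that $\pi/(2\rho)$ is then admissible.

Write $G=G_t(z)$. Applying (9) to $\bar u$ and conjugating gives $\angle(\bar Gu,u)<\pi/4$. By the triangle inequality, $\angle(\bar Gu,Gu)<\pi/2$. Hence
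$$
\operatorname{Re}\big(u^*G^\top Gu\big)=\operatorname{Re}\big((\bar Gu)^*Gu\big)>0 .
$$
For $t=t_0+T$ and real $z$, we have $F(T+z)=G_t(z)F(T)$. So the formula
$$
C(T+z)=F(T)^\top G_t(z)^\top G_t(z)F(T)
$$
extends $C$ to the disc of radius $\rho$ about $T$. The matrix $F(T)$ is real and invertible, so
$$
\operatorname{Re}C(T+z)=F(T)^\top\operatorname{Re}(G^\top G)\,F(T)>0,
$$
however large the accumulated deformation may be. Two overlapping discs meet in a convex set that contains a real interval, so their extensions agree. The discs cover the strip $|\operatorname{Im}z|<\rho$, which proves the claim.

**(a)** Let $\rho=\min\{\pi/(4L),\ \delta/V,\ \tau\}$. For $|z|<\rho$, the Picard iterates of $y'=v(y,t+z)$, $y(0)=x(t)$, satisfy $|y_i-x_i(t)|\le V|z|<\delta$. They converge to a holomorphic solution, because $v$ is Lipschitz on the polydisc.

The linear equation $G'=\nabla v(y,t+z)\,G$, $G(0)=I$, then extends $G_t$ to an invertible matrix on the disc. Along a ray from $z=0$, the vector $g=Gu$ satisfies $|g'|\le L|g|$. So $g/|g|$ moves on the unit sphere with speed at most $L$, and $\angle(Gu,u)\le L|z|<\pi/4$. This is (9), and (3) follows.

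**(b)** A Galilean transformation removes the mean velocity without changing $C$. We use the following result of [9, §2.3.1]. Let $c_0=(8-5\sqrt2)/3$, and suppose the initial vorticity satisfies $\sum_p|\hat\omega_p|\le\Omega$. Then the particle displacement is a convergent series $\sum_{m\ge1}d^{(m)}z^m$ for $\Omega|z|<c_0$. Moreover, $\sum_{m,p}|p|\,|\hat d^{(m)}_p|\,|z|^m$ is at most the smaller positive root of
$$
\frac{\zeta^3}{6}+\frac{\zeta^2}{\sqrt2}-\zeta+\Omega|z|=0 .
$$
This root increases to $2-\sqrt2$ as $\Omega|z|\to c_0$.

Applying the result with initial time $t$, and with $\rho=c_0/\Omega$, gives
$$
\|G_t(z)-I\|\le2-\sqrt2<\sin(\pi/4).
$$
So (9) holds, and $\kappa_*\le\pi\Omega/(2c_0)<5.1\,\Omega$. ∎

### B Proof of Theorem 1

Let $\mathcal P$ be the set of holomorphic functions $\Phi$ on the unit disc such that $\Phi^\top=\Phi$, $\operatorname{Re}\Phi>0$, $\Phi(0)=I$, and $\Phi$ is real for real $w$. A rate $\kappa$ is admissible exactly when $\Phi_0\in\mathcal P$. We use two standard facts.

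First, $|(X+I)u|^2-|(X-I)u|^2=4\operatorname{Re}(u^*Xu)$. So the Cayley transform $X\mapsto(X-I)(X+I)^{-1}$ maps $\{\operatorname{Re}X>0\}$ bijectively onto $\{\|g\|<1\}$. Its inverse is $g\mapsto(I+g)(I-g)^{-1}$, and both maps preserve symmetry and reality.

Second, Harnack's inequality applies to $u^\top\Phi u$ for each real unit vector $u$. Since $(1+w)/(1-w)=e^{\kappa T}$, it gives
$$
e^{-\kappa|T|}I\le\Phi(w)\le e^{\kappa|T|}I\qquad(\Phi\in\mathcal P,\ T\text{ real}). \tag{10}
$$

**The recursion is well defined.** We show by induction that $\Phi_j\in\mathcal P$, and that $\Phi_j$ extends holomorphically to a neighborhood of $w=i$ with $\operatorname{Re}\Phi_j(i)>0$. For $j=0$ this holds because $w=i$ corresponds to $z=i\pi/(2\kappa)$, and $\kappa>\kappa_*$.

Assume it holds for $j-1$. The Cayley transform of $\Phi_{j-1}$ vanishes at $0$, and has norm less than one on the disc and at $i$. Hence $\|f_j(i)\|<1$, and Schwarz's lemma gives $\|f_j\|\le1$ on the disc.

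Suppose that $\|f_j\|=1$ at some point of the disc. Then $a^*f_jb=1$ there for some unit vectors $a,b$. By the maximum principle $a^*f_jb\equiv1$, which contradicts $\|f_j(i)\|<1$. So $\|f_j\|<1$ on the disc, and in particular $\|\Gamma_j\|<1$. The inverse Cayley transform, followed by congruence with the real matrix $R_j^{-1}$, gives the claim for $j$.

**The enclosure.** If $g$ is the Cayley transform of $X$, direct calculation gives
$$
M_w(X)=(I+wg)(I-wg)^{-1}=\frac{1+w}{1-w}I-\frac{4w}{1-w}\big[(1-w)X+(1+w)I\big]^{-1}. \tag{11}
$$
By (5) and the first form, $\Phi_{j-1}=N_j(\Phi_j)$. Thus $C(T)=\mathcal N_k(\Phi_k(w))$.

Now let $w$ be real and $X>0$. Inversion reverses the order of positive definite matrices. So the second form in (11) shows that $M_w$ preserves order for $w>0$ and reverses it for $w<0$.

For a scalar $x>0$, $M_w(x)$ lies between its limits at $0$ and $\infty$, which are $e^{-\kappa T}$ and $e^{\kappa T}$. Therefore each $N_j$ is monotone, and maps positive definite matrices into the interval (10).

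It follows that $\mathcal N_k$ maps that interval into $[C_k^-,C_k^+]$. The interval contains $\Phi_k(w)$ and $N_{k+1}(e^{\pm\kappa T}I)$. Hence $C(T)$ and $C_{k+1}^\pm$ lie in $[C_k^-,C_k^+]$ for every $k$, which proves (6).

**The width.** Say that two positive definite matrices are *$d$-close* if, in some order, $X\le Y\le e^dX$. Congruence and inversion preserve this relation. We claim that $M_w$ takes $d$-close pairs to $d'$-close pairs, where
$$
\tanh(d'/4)=|w|\tanh(d/4). \tag{12}
$$
Since $M_{-w}(X)=M_w(X)^{-1}$, we may take $w>0$. Then $M_w(X)\le M_w(Y)\le M_w(e^dX)$. The outer two matrices are functions of $X$. So it suffices to show that $M_w(e^dx)\le e^{d'}M_w(x)$ for scalars $x>0$.

Put $x=e^{2p}$. Then
$$
\tfrac12\log M_w(x)=\operatorname{artanh}(w\tanh p),\qquad \frac{d}{dp}\operatorname{artanh}(w\tanh p)=\frac{w}{1+(1-w^2)\sinh^2p}.
$$
The derivative is even, and decreases with $|p|$. Its integral over an interval of length $d/2$ is therefore largest when the interval is centered at zero. The integral then equals $2\operatorname{artanh}(w\tanh(d/4))=d'/2$, which proves the claim.

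The matrices $e^{\pm\kappa T}I$ are $d_0$-close with $d_0=2\kappa|T|$, so that $\tanh(d_0/4)=|w|$. After $k$ applications of (12),
$$
C_k^+\le e^{d_k}C_k^-,\qquad d_k=4\operatorname{artanh}\big(|w|^{k+1}\big).
$$
Each ordered eigenvalue is monotone in the matrix order. So $\sigma_k^-\le\sigma\le\sigma_k^+$ and $\sigma_k^+-\sigma_k^-\le d_k/(2|T|)=2\Delta_k$. The same argument applies to the other eigenvalues.

Finally, for $p>0$ and $q=\tanh p$,
$$
\frac{d}{dp}\operatorname{artanh}(q^{k+1})=(k+1)\,q^k\,\frac{1-q^2}{1-q^{2k+2}}\le(k+1)\,p^k .
$$
Integrating from $0$ to $\kappa|T|/2$ gives the last inequality of (7). ∎

### C Proof of Theorem 2

**(i)** For $|\nu|\le1$, the function $\Psi_\nu(w)=\big((1+w)/(1-w)\big)^\nu I$ belongs to $\mathcal P$. By the first form in (11), each $N_j$ maps $\mathcal P$ into itself. So $\tilde\Phi=\mathcal N_k(\Psi_\nu)\in\mathcal P$.

We have $\Psi_\nu-\Phi_k=\mathcal O(w)$. By the second form in (11), each $N_j$ raises the order of a difference by one. Thus $\tilde C(T)=\tilde\Phi(w)$ satisfies $\tilde C-C=\mathcal O(T^{k+1})$.

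To realize $\tilde C$ by a flow, put $P(T)=C(T)^{-1/2}\tilde C(T)^{1/2}=I+\mathcal O(T^{k+1})$, and define
$$
\tilde\varphi_T(x)=\varphi_T\big(x_0+P(T)(x-x_0)\big).
$$
Its Cauchy-Green tensor at $x_0$ is $P^\top CP=\tilde C$, so $\kappa$ is admissible. Its velocity field is
$$
\tilde v(y,t_0+T)=v(y,t_0+T)+\nabla\varphi_T(q)\,P'(T)P(T)^{-1}(q-x_0),\qquad q=\varphi_T^{-1}(y).
$$
The added term is $\mathcal O(T^k)$, so the time derivatives of order less than $k$ at $t_0$ are unchanged.

The FTLE of this flow at the given $T$ depends continuously on $\nu$. It takes the values $\sigma_k^-$ and $\sigma_k^+$ at the endpoints $\nu=\pm1$, in some order. It therefore takes every value between them.

**(ii)** For $0<\kappa'<\kappa$, let $m(T)=\operatorname{artanh}\big(\tanh^{k+1}(\kappa'T/2)\big)$. Consider the two flows $v=\pm m'(t-t_0)\,x$. They have
$$
C=e^{\pm2m}I=\Big(\frac{1+\tanh^{k+1}(\kappa'T/2)}{1-\tanh^{k+1}(\kappa'T/2)}\Big)^{\pm1}I,
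$$
so $\kappa'$ is admissible for both. Since $m'=\mathcal O(T^k)$, all the data vanish for both flows, and any rule returns the same number for each. Their FTLE values are $\pm m(T)/|T|$. The rule therefore errs by at least $|m(T)|/|T|$ on one of them. Let $\kappa'\uparrow\kappa$.

**(iii)** For the first statement, compare $v=0$ with $v=m'(t-t_0)\,(x_1,-x_2,0,\dots,0)$. The data coincide, $\kappa'$ is admissible for both, and the FTLE values are $0$ and $|m(T)|/|T|$.

For the second, take $x_0=0$ and compare $v=0$ with
$$
v=\frac\kappa2\tanh^k\!\Big(\frac{\kappa(t-t_0)}{2}\Big)\,(x_1,-x_2,0,\dots,0).
$$
Proposition 1(a) applies with $L=\kappa/2$, $\tau=\pi/(2\kappa)$ and $V=L\delta$, so the right side of (3) equals $\kappa$. The data again vanish, while
$$
|T|\,\sigma=\int_0^{|w|}\frac{u^k\,du}{1-u^2}\ge\int_0^{|w|}\frac{u^k\,du}{1-u^{2k+2}}=\frac{\operatorname{artanh}(|w|^{k+1})}{k+1}.
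$$
Any rule errs by at least half of this value of $\sigma$ on one of the two flows. ∎

### D Proof of Theorem 3

The complex trajectories of Appendix A depend smoothly on their initial points. So $\Phi_0(x,w)$ is jointly smooth in $x$ and $w$. On a closed ball of initial points, Cauchy's formula on the circle of radius $r<1$ gives $\|K_j\|_{C^2}\le c_rr^{-j}$. Hence, for $|w|<r$,
$$
\|E-E_k\|_{C^2}\le\frac{c_r}{r-|w|}\Big(\frac{|w|}{r}\Big)^k. \tag{13}
$$

Let $x_*$ be a regular ridge point of a smooth field $E_*$. For fields $E'$ close to $E_*$, the top eigenvalue is simple near $x_*$, and $\xi$ can be oriented consistently. The function
$$
g_{E'}=\nabla\mu\cdot\xi=\sum_i\xi_i\,\xi^\top(\partial_iE')\,\xi
$$
is then a smooth function of $E'$ and $\nabla E'$. The quantities $\nabla g_{E'}$ and $H_\mu$ depend continuously on $E'$ and its first two derivatives.

Choose the last coordinate along $\nabla g_{E_*}(x_*)$. There are a small cylinder about $x_*$, with its axis in this direction, and a constant $c_1>0$ with the following property. For every smooth $E'$ sufficiently $C^2$-close to $E_*$:

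- the two strict inequalities of (8) hold throughout the cylinder;
- $\partial_ng_{E'}\ge c_1$ throughout the cylinder;
- $g_{E'}$ has opposite signs on the two ends.

By the implicit function theorem, the ridge of $E'$ in the cylinder is a smooth graph over the cross-section. For two such fields $E'$ and $E''$, the mean value theorem shows that the graphs differ by at most
$$
c_1^{-1}\sup|g_{E'}-g_{E''}|\le c_2\,\|E'-E''\|_{C^1}.
$$

For (i), take $E_*=E$ and use (13). For (ii), take $E_*=E_1$ and $r=\tfrac12$. By (13), both $E$ and $E_k$ tend to $E_1$ in $C^2$ as $T\to0$, and they differ by $\mathcal O(|T|^k)$. ∎

### E Details for the double-gyre example

The off-diagonal strain rate is
$$
S_{12}=\tfrac12\pi\alpha\sin(\pi y)\big[\pi\sin(\pi h)(1-h_x^2)+\cos(\pi h)\,h_{xx}\big].
$$
It vanishes identically at $t=0$, when $S=\pi^2\alpha\cos(\pi x)\cos(\pi y)\operatorname{diag}(-1,1)$. On the line $x=\tfrac12$ we have $S=0$, so (1) gives $B=DS/Dt$. There $B$ is traceless, and
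$$
B_{12}=\partial_tS_{12}=\pi^2\alpha\epsilon\omega\sin(\pi y).
$$

Where $S\neq0$, the two-dimensional formula of [4, Appendix E] gives
$$
b_\pm=\frac{B_{12}^2}{8s_\pm}+\mathcal O(1),
$$
with a uniformly bounded remainder. For $y$ in a compact subinterval of $(0,\tfrac12)$, it follows that $|b_\pm|\ge c/|x-\tfrac12|$ near the line. The fields $\sigma$, $s_\pm$ and $a_\pm$ are bounded. So the error of (2) is not square-integrable for any $T\neq0$.

Now fix $y\in(0,\tfrac12)$, and put $x=\tfrac12+\ell$ and $T=\eta\ell$, with $\ell>0$ and $0<\eta\le1$. Let $\gamma=\pi^3\alpha\cos(\pi y)$, and evaluate $B$ at $(\tfrac12,y)$. From $C=I+2T\big(S+\tfrac12TB+\mathcal O(T^2)\big)$ we obtain
$$
\lim_{\ell\to0}\frac{\sigma}{\ell}=\Big[\big(\gamma+\tfrac12\eta B_{11}\big)^2+\tfrac14\eta^2B_{12}^2\Big]^{1/2}.
$$
Since $\gamma$ and $B_{12}$ are nonzero, the bracket is a quadratic in $\eta$ with no real root. Its square root is therefore not a polynomial.

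Suppose that polynomials $p_{x,y}(T)$ of bounded degree had uniform error $o(T)$. Then $p_{1/2+\ell,\,y}(\eta\ell)/\ell$ would converge to this square root for every $\eta\in(0,1]$. But a pointwise limit of polynomials of bounded degree is a polynomial, which is a contradiction.
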